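\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bS}{\mathbf S_{\mathcal E}}
\newcommand{\bL}{\mathbf L^1_{\mathcal E}(\Omega,C(X))}
\newcommand{\Meas}{\mathcal P_{\mathbb P}(\mathcal E)}
\newcommand{\Inv}{\mathcal P_{\mathbb P}(\mathcal E,G)}

\begin{document}

\title[The local variational principle]{The local variational principle of a random dynamical system for all covers and all sub-additive families}
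\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the variational principle for local fiber topological pressure of a continuous bundle random dynamical system over any infinite countable amenable group, for every sub-additive invariant family and every finite, or integrable countable, random open cover. This removes all three hypotheses from a theorem of Dooley and Zhang.

We determine exactly the F\o lner sequences along which the principle holds for all families. We also prove a sub-additive ergodic theorem along tempered F\o lner sequences, which gives an almost sure form of the principle. Finally, we show that the infimum rule for the entropy of a cover fails in every such group.
\end{abstract}

\maketitle

\section{Introduction}

Local entropy theory studies the entropy carried by one fixed open cover. Its basic tool is the local variational principle, which for $\Z$-actions goes back to Blanchard, Glasner and Host \cite{BGH} and Romagnoli \cite{R}. Huang and Yi \cite{HYi} extended it to pressure, and Zhang \cite{Z} to the sub-additive potentials considered in \cite{CFH}. For countable amenable groups it was proved for entropy by Huang, Ye and Zhang \cite{HYZ}. Liang and Yan \cite{LY} treated sub-additive potentials satisfying a monotonicity condition, when the group is abelian or the potential is strongly sub-additive. For random transformations, global principles are due to Kifer \cite{K} and to Zhao and Cao \cite{ZC}, and Ma and Chen \cite{MC} obtained a local one for the entropy of non-random covers.

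The most general result known to us is that of Dooley and Zhang \cite[Theorem 7.1]{DZ}. Let $\bF$ be a continuous bundle random dynamical system on $\cE\subseteq\Omega\times X$ over an action $(\Omega,\cF,\PP,G)$ of an infinite countable amenable group. Let $\cU$ be a finite random open cover and $\bD$ a sub-additive invariant family of random continuous functions. They proved
\begin{equation}\label{intro}
P_\cE(\bD,\cU,\bF)=\max_{\mu\in\Inv}\,[h^{(r)}_\mu(\bF,\cU)+\mu(\bD)]
\end{equation}
under three hypotheses:
\begin{enumerate}
\item[(a)] $\cU$ is \emph{factor good};
\item[(b)] $\bD$ satisfies a condition $(\spadesuit)$, which they verified for abelian $G$ and for strongly sub-additive $\bD$;
\item[(c)] $\bD$ is monotone, or else $G$ has a tiling F\o lner sequence \cite[Theorem 10.2]{DZ}.
\end{enumerate}
They conjectured in \cite[\S 7]{DZ} that (a) and (b) are unnecessary for monotone families.

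\medskip
\emph{The purpose of this paper is to prove \eqref{intro} with none of these hypotheses.}
\medskip

This is Theorem \ref{main}. In it the functions of $\bD$ need only be upper semi-continuous on fibers, and may take the value $-\infty$. The cover may be countable, provided the logarithm of its covering number is integrable, and this proviso cannot be dropped. The theorem confirms both conjectures (see also Proposition \ref{spade}), and answers \cite[Questions 5.10 and 11.4]{DZ} affirmatively.

Without (c), the averages defining the pressure need not converge along a given F\o lner sequence. We define all growth rates as upper limits over increasingly invariant sets, which agrees with \cite{DZ} under (c). Theorem \ref{sharp} then says exactly what happens along a prescribed sequence $\{F_n\}$. The principle holds along it for all families if and only if disjoint translates of the sets in each tail of the sequence can almost fill $G$. Every $G$ has such a sequence, but even in $\Z$ not every F\o lner sequence is one.

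The pressure in \eqref{intro} is an average over $\Omega$. To pass to individual fibers we prove a version of Kingman's theorem, Theorem \ref{kingman}. It applies to monotone families along every tempered F\o lner sequence, and to all sub-additive families along, for example, every tempered tiling one. Earlier, Dooley, Golodets and Zhang \cite{DGZ} identified the upper limit for bi-invariant or strongly sub-additive families, and obtained convergence under a self-similarity assumption on the group.

Our proof of \eqref{intro} does not follow \cite{DZ}. Using invariant random tilings and the code lengths of source coding, we write the bracket in \eqref{intro} as $\inf_{\phi\in\cQ}\int\phi\,d\mu$ for a \emph{convex} set $\cQ$ of functions, and then apply the minimax theorem. The tilings come from the theorem of Downarowicz, Huczek and Zhang \cite{DHZ}. They have been used for other variational principles in \cite{CDZ, DoZ}, and an averaging over translates of a tiling appears in \cite{CDZ}.

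One might hope to replace the infimum over random tilings by an infimum over finite sets. For the measure-theoretic entropy of a cover this \emph{infimum rule} was conjectured in \cite[Question 3.12]{DZ}. For topological entropy it was asked by Downarowicz, Frej and Romagnoli \cite[Question 6.7]{DFR}, who found a counterexample for $\Z/3\Z$ and left open all infinite groups, including $\Z$. Theorem \ref{infimum} answers both questions negatively for every $G$.

\medskip

There are three parts. The first contains preliminaries on random tilings (\S\ref{s2}), the sub-additive ergodic theorem (\S\ref{s3}) and random dynamical systems (\S\ref{s4}). In the second we define the pressure (\S\ref{s5}), state the main theorem with some comments (\S\ref{s6}), prove it (\S\ref{s7}), and discuss the F\o lner sequence (\S\ref{s8}). The third treats individual fibers (\S\ref{s9}) and the infimum rule (\S\ref{s10}).

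\part{Preliminaries}

\section{Random tilings of an amenable group}\label{s2}

In this section we express the growth rate of a sub-additive function as an infimum over random tilings.

\medskip
\noindent{\bf Standing Assumption 1.} \emph{$G$ is an infinite countable amenable group with identity $e_G$, and $\cF_G$ is the collection of its non-empty finite subsets.}
\medskip

A set $F\in\cF_G$ is \emph{$(K,\epsilon)$-invariant} if $|KF\setminus F|<\epsilon|F|$. A \emph{F\o lner sequence} is one which is eventually $(K,\epsilon)$-invariant for all $K\in\cF_G$ and $\epsilon>0$. We write
$$\limsup_F a(F)=\inf_{K,\epsilon}\ \sup\{a(F): F\text{ is $(K,\epsilon)$-invariant}\}.$$
This value is the limit of $a(F_n)$ for some F\o lner sequence.

A function $f:\cF_G\to[-\infty,\infty)$ is \emph{sub-additive} if $f(E\cup F)\le f(E)+f(F)$ for all \emph{disjoint} $E,F$. It is \emph{invariant} if $f(Fg)=f(F)$ for all $F$ and $g$, and \emph{monotone} if $f(E)\le f(F)$ for $E\subseteq F$ in $\cF_G$. We put $f(\emptyset)=0$. For invariant sub-additive $f$ let
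$$\Lambda(f)=\limsup_F\frac{f(F)}{|F|}\in[-\infty,\infty).$$

\begin{defn}
A \emph{random packing} $\tau$ consists of finitely many \emph{shapes} $S_j\in\cF_G$, $j\in J$, with repetitions allowed, and random sets $C_j\subseteq G$, $j\in J$, such that
\begin{enumerate}
\item $(C_jg)_{j\in J}$ has the same law as $(C_j)_{j\in J}$ for each $g\in G$;
\item almost surely the sets $S_jc$, indexed by the pairs $(j,c)$ with $c\in C_j$, are pairwise disjoint.
\end{enumerate}
Put $p_j=\Pr(e_G\in C_j)$, and discard the indices with $p_j=0$. The \emph{density} of $\tau$ is $\sum_jp_j|S_j|$, the probability that $e_G$ is covered. A \emph{random tiling} is a random packing of density $1$.
\end{defn}

Any random packing can be completed to a random tiling by adding the shape $\{e_G\}$. Two random tilings $\tau,\tau'$ can be \emph{mixed}: take the disjoint union of their index sets, and use $\tau$ with probability $t$ and $\tau'$ otherwise. The mixture has parameters $tp_j$ and $(1-t)p'_{j'}$.

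By \cite[Theorem 4.3]{DHZ}, for all $K$ and $\epsilon$ the group $G$ can be partitioned into right translates of finitely many $(K,\epsilon)$-invariant sets $S_j$. The families $(C_j)$ giving such a partition form a non-empty compact $G$-space, which carries an invariant probability measure. So we may fix \emph{random tilings $\tau_1,\tau_2,\dots$ such that, for all $K$ and $\epsilon$, every shape of $\tau_k$ is $(K,\epsilon)$-invariant once $k$ is large.}

For a random tiling $\tau$ and a finite set $F$ put
$$F^\tau=\{c\in F: S_jc\subseteq F\text{ for all }j\in J\}.$$
If $\{F_n\}$ is a F\o lner sequence, then $|F_n^\tau|/|F_n|\to1$, and so $\{F_n^\tau\}$ is one as well.

\begin{lem}\label{cara}
Let $\tau$ be a random tiling and $F\in\cF_G$. There are $m\le|J||F|+1$, positive numbers $\lambda_1,\dots,\lambda_m$ with sum $1$, and sets $T_1,\dots,T_m\subseteq J\times F^\tau$ such that:
\begin{enumerate}
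\item for each $r$ the sets $S_jc$, $(j,c)\in T_r$, are pairwise disjoint;
\item $\sum_r\lambda_r1_{T_r}(j,c)=p_j$ for all $(j,c)\in J\times F^\tau$;
\item if $R_r=F\setminus\bigcup_{(j,c)\in T_r}S_jc$ and $\rho=\sum_r\lambda_r1_{R_r}$, then $\sum_{g\in F}\rho(g)=|F\setminus F^\tau|$.
\end{enumerate}
Consequently every sub-additive $f$, invariant or not, satisfies
\begin{equation}\label{basic}
f(F)\le\sum_{c\in F^\tau}\sum_{j\in J}p_jf(S_jc)+\sum_{g\in F}\rho(g)f(\{g\})^+.
\end{equation}
\end{lem}

\begin{proof}
The random vector $(1_{C_j}(c))_{(j,c)\in J\times F^\tau}$ has mean $(p_j)_{(j,c)}$. By Carath\'eodory's theorem this mean is a convex combination of at most $|J||F|+1$ of the values taken with positive probability. This gives (1) and (2). Then $\sum_g\rho(g)=|F|-|F^\tau|\sum_jp_j|S_j|$, which is (3). For \eqref{basic}, split $F$ into the sets $S_jc$, $(j,c)\in T_r$, and the points of $R_r$, and average over $r$ with the coefficients $\lambda_r$.
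\end{proof}

\begin{prop}\label{inf}
Let $f$ be invariant and sub-additive, and put $f(\tau)=\sum_jp_jf(S_j)$. Then
$$\Lambda(f)=\inf_\tau f(\tau)=\lim_{k\to\infty}f(\tau_k),$$
where $\tau$ runs over all random tilings. In particular $\Lambda(f+f')=\Lambda(f)+\Lambda(f')$ for any two such functions.
\end{prop}

\begin{proof}
By \eqref{basic}, $f(F)\le|F^\tau|f(\tau)+|F\setminus F^\tau|f(\{e_G\})^+$, so $\Lambda(f)\le f(\tau)$. On the other hand, $f(\tau_k)$ is a convex combination of the numbers $f(S)/|S|$ with $S$ a shape of $\tau_k$. Hence $\limsup_kf(\tau_k)\le\Lambda(f)$.
\end{proof}

For $\cS\subseteq\cF_G$ let $\delta(\cS)$ be the supremum of the densities of random packings with shapes in $\cS$, and write $\delta(S)=\delta(\{S\})$. Clearly $\delta(\cS)\le\sum_{S\in\cS}\delta(S)$.

\begin{defn}
A F\o lner sequence $\{F_n\}$ is \emph{packing} if $\delta(\{F_n:n\ge N\})=1$ for every $N$. It is \emph{uniformly packing} if $\liminf_n\delta(F_n)>0$.
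\end{defn}

Every $G$ has a packing F\o lner sequence: list the shapes of $\tau_1,\tau_2,\dots$ in turn. If $S$ \emph{tiles} $G$, that is, some right translates of $S$ partition $G$, then as above there is a random tiling with the single shape $S$. So tiling F\o lner sequences are uniformly packing.

\section{Measurable dynamical systems}\label{s3}

In this section $G$ acts by measure-preserving transformations on a Lebesgue space $(Y,\mathcal D,\nu)$, and $\mathcal I$ is the $\sigma$-algebra of invariant sets. A family $\{f_F:F\in\cF_G\}$ of measurable functions $Y\to[-\infty,\infty)$ is \emph{sub-additive} or \emph{monotone} if $F\mapsto f_F(y)$ is so for each $y$. It is \emph{invariant} if $f_{Fg}=f_F\circ g$.

A F\o lner sequence is \emph{tempered} if $|\bigcup_{k<n}F_k^{-1}F_n|\le C_0|F_n|$ for some $C_0$ and all $n$. Lindenstrauss \cite{L} proved that every F\o lner sequence has a tempered subsequence, and that along a tempered sequence
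$$\frac1{|F_n|}\sum_{g\in F_n}\psi\circ g\longrightarrow\mathbb E(\psi|\mathcal I)$$
almost everywhere for each $\psi\in L^1$. By the mean ergodic theorem, convergence in $L^1$ holds along every F\o lner sequence.

\begin{thm}\label{kingman}
Let $\{f_F\}$ be a sub-additive invariant family with $f_{\{e_G\}}^+\in L^1$, and let $\{F_n\}$ be a tempered F\o lner sequence. Assume that the family is monotone or that the sequence is uniformly packing. Then $f_{F_n}/|F_n|$ converges almost everywhere to an invariant function $\bar f:Y\to[-\infty,\infty)$, and
$$\int\bar f\,d\nu=\Lambda\Big(F\mapsto\int f_F\,d\nu\Big).$$
\end{thm}

We need a covering lemma. Its first assertion is a form of the lemma of Lindenstrauss \cite{L} (see also \cite{We}).

\begin{lem}\label{cover}
Let $\{F_n\}$ be tempered with constant $C_0$, let $\theta\in(0,1)$, and let $A_N,\dots,A_{N'}$ be finite subsets of $G$. There are finitely many sets $E_t=F_{n_t}a_t$, with $a_t\in A_{n_t}$, such that $s=\sum_t|E_t|$ satisfies
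$$(C_0+\theta^{-1})\,s\ge\Big|\bigcup_nA_n\Big|\quad\text{and}\quad\Big|\bigcup_tE_t\Big|\ge(1-\theta)s.$$
If $\delta(F_n)>\theta$ for $N\le n\le N'$, the sets $E_t$ can be chosen pairwise disjoint.
\end{lem}

\begin{proof}
We treat the levels $n=N',N'-1,\dots,N$ in turn. Let $A_n'$ be the set of $a\in A_n$ such that $F_na$ misses all sets selected at higher levels. We select sets $F_na$ with $a\in A_n'$ whose union $V_n$ satisfies $|V_n|\ge\theta|A_n'|$.

For the first assertion, run through $A'_n$ and select $F_na$ whenever fewer than $\theta|F_n|$ of its points are already covered. Each selection adds at least $(1-\theta)|F_n|$ new points. At the end $|F_na\cap V_n|\ge\theta|F_n|$ for all $a\in A_n'$. A point lies in $F_na$ for at most $|F_n|$ elements $a$, so $|V_n|\ge\theta|A_n'|$.

For the second, take a random packing by translates of $F_n$ with density greater than $\theta$ and set of centers $C$. The mean of $|F_n||C\cap A_n'|$ is at least $\theta|A_n'|$. Select the sets $F_na$, $a\in C\cap A_n'$, for a suitable realization.

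In both cases each $a\in A_n\setminus A_n'$ lies in $F_n^{-1}E_t$ for some $t$ with $n_t>n$. Therefore $|\bigcup_nA_n|\le\sum_n|A_n'|+C_0s\le(\theta^{-1}+C_0)s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kingman}]
Write $\Lambda=\Lambda(F\mapsto\int f_F\,d\nu)$. In the first two steps we assume that all $f_F$ are non-negative.

\medskip
\noindent{\bf Step One: the upper bound.} For a random tiling $\tau$ and $M>0$ put
$$\phi_\tau=\sum_jp_jf_{S_j},\qquad\psi_{\tau,M}=\phi_\tau+(f_{\{e_G\}}-M)^+.$$
By Lemma \ref{cara}, and since $\rho\le1$, for all finite $R\subseteq G$ and all $y$ we have
\begin{equation}\label{up}
f_R(y)\le\sum_{g\in R}\psi_{\tau,M}(gy)+M|R\setminus R^\tau|.
\end{equation}
Let $\bar f$ be an everywhere invariant version of $\inf_k\mathbb E(\phi_{\tau_k}|\mathcal I)$. Applying the pointwise ergodic theorem to \eqref{up} and letting $M\to\infty$ gives $\limsup_nf_{F_n}/|F_n|\le\bar f$ almost everywhere.

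In the same way the mean ergodic theorem gives
$$\limsup_F\big\|(f_F/|F|-u)^+\big\|_1=0$$
for $u=\mathbb E(\phi_{\tau_k}|\mathcal I)$. This property passes to finite minima of such $u$ and to $L^1$ limits, so it holds for $u=\bar f$. As $\phi_{\tau_k}$ is a convex combination of the functions $f_S/|S|$ over the shapes of $\tau_k$, we get $\|(\phi_{\tau_k}-\bar f)^+\|_1\to0$. Since $\int(\phi_{\tau_k}-\bar f)\,d\nu\ge0$, it follows that $\phi_{\tau_k}\to\bar f$ in $L^1$. With Proposition \ref{inf} we obtain
\begin{equation}\label{approx}
\int\bar f\,d\nu=\Lambda\quad\text{and}\quad\inf_{\tau,M}\|\psi_{\tau,M}-\bar f\|_1=0.
\end{equation}

\noindent{\bf Step Two: the lower bound.} The argument is in the spirit of the maximal inequality of Akcoglu and Krengel \cite{AK}. Fix $0<\eta<1<L$ and put
$$B_n=\{y:\bar f(y)\le L,\ f_{F_n}(y)<(\bar f(y)-\eta)|F_n|\},\qquad B=\limsup_nB_n.$$
It suffices to show that $\nu(B)=0$. In the monotone case let $\theta=\eta/(2L)$. Otherwise take $0<\theta<\liminf_n\delta(F_n)$. Put $\gamma=(C_0+\theta^{-1})^{-1}$.

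Now fix $\tau$ and $M$, and write $\psi=\psi_{\tau,M}$ and $K=\bigcup_jS_j$. Choose $N$ such that for $n\ge N$ we have $M|K^{-1}F_n\setminus F_n|\le\eta|F_n|/4$ and, in the non-monotone case, $\delta(F_n)>\theta$. Let $N'>N$ and $B'=\bigcup_{n=N}^{N'}B_n$. For $F\in\cF_G$ and $y\in Y$ put
$$F'=\{a\in F:F_na\subseteq F\text{ for }N\le n\le N'\},\qquad A_n=\{a\in F':ay\in B_n\}.$$
Take $E_t$ and $s$ from Lemma \ref{cover}, with the $E_t$ disjoint in the non-monotone case. Then $s\ge\gamma\sum_{a\in F'}1_{B'}(ay)$. In both cases $V=\bigcup_tE_t\subseteq F$ satisfies
$$f_V(y)\le\sum_tf_{E_t}(y)\le(\bar f(y)-\eta)s\le\bar f(y)|V|-\eta s/2.$$
Here we used that $s-|V|\le\eta s/(2L)$, and that $\bar f(y)\le L$ if $s>0$.

For $R=F\setminus V$ we have $R\setminus R^\tau\subseteq(F\setminus F^\tau)\cup\bigcup_t(K^{-1}E_t\setminus E_t)$. So \eqref{up} gives
$$f_R(y)\le\sum_{g\in R}\psi(gy)+M|F\setminus F^\tau|+\eta s/4.$$
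Adding the two estimates,
$$f_F(y)\le\bar f(y)|F|+\sum_{g\in F}|\psi-\bar f|(gy)+M|F\setminus F^\tau|-\frac{\eta\gamma}4\sum_{a\in F'}1_{B'}(ay).$$
Integrate, divide by $|F|$ and take $\limsup_F$. The result is
$$\Lambda\le\Lambda+\|\psi-\bar f\|_1-\eta\gamma\,\nu(B')/4.$$
Letting $N'\to\infty$ gives $\eta\gamma\,\nu(B)\le4\|\psi_{\tau,M}-\bar f\|_1$. As $\gamma$ does not depend on $\tau$ or $M$, \eqref{approx} shows that $\nu(B)=0$.

\medskip
\noindent{\bf Step Three: general families.} Put $f^k_F=\max\{f_F,-k|F|\}$. The family $f^k_F+k|F|$ is non-negative, sub-additive and invariant, and it is monotone if $\{f_F\}$ is. So $f^k_{F_n}/|F_n|$ converges almost everywhere to an invariant $\bar f^k$, and hence $f_{F_n}/|F_n|$ converges to $\bar f=\inf_k\bar f^k$. By monotone convergence and Proposition \ref{inf},
$$\int\bar f\,d\nu=\inf_k\inf_\tau\sum_jp_j\int f^k_{S_j}\,d\nu=\inf_\tau\sum_jp_j\int f_{S_j}\,d\nu=\Lambda.$$
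This proves the theorem.
\end{proof}

Taking $Y$ to be a point and passing to tempered subsequences, we obtain the following. Its monotone case is the Ornstein--Weiss lemma \cite{OW}.

\begin{cor}\label{limit}
Let $f:\cF_G\to[-\infty,\infty)$ be invariant and sub-additive, and let $\{F_n\}$ be a F\o lner sequence. If $f$ is monotone or $\{F_n\}$ is uniformly packing, then $f(F_n)/|F_n|\to\Lambda(f)$.
\end{cor}

\section{Continuous bundle random dynamical systems}\label{s4}

We recall the setting of \cite[\S4]{DZ} and adapt two standard facts to semi-continuous functions.

\medskip
\noindent{\bf Standing Assumption 2.} \emph{$G$ acts by measure-preserving transformations on a complete Lebesgue space $(\Omega,\cF,\PP)$, and $(X,d)$ is a compact metric space. The set $\cE\in\cF\times\mathcal B_X$ has non-empty compact fibers $\cE_\omega$. The continuous bundle random dynamical system $\bF$ is a measurable action $g(\omega,x)=(g\omega,F_{g,\omega}x)$ of $G$ on $\cE$ in which each $F_{g,\omega}:\cE_\omega\to\cE_{g\omega}$ is a homeomorphism.}
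\medskip

Conditions imposed in \cite{DZ} for almost every $\omega$ are imposed here for every $\omega$. This amounts to discarding an invariant null set.

For $f:\cE\to[-\infty,\infty]$ put $f^*(\omega)=\sup_{x\in\cE_\omega}f(\omega,x)$. Let $\bL$ be the space of measurable real functions $f$ on $\cE$ which are continuous on fibers and have $|f|^*\in L^1(\PP)$. Let $\Meas$ be the set of probability measures on $\cE$ with marginal $\PP$, with the weak* topology defined by $\bL$. Let $\Inv$ be the closed subset of invariant measures. We use two known facts.
\begin{enumerate}
\item[(F1)] The projection to $\Omega$ of any $A\in\cF\times\mathcal B_X$ is measurable, and $A$ has a measurable selection over its projection (\cite[Chapter III]{CV}, \cite[Lemma 4.1]{DZ}). In particular $f^*$ is measurable if $f$ is.
\item[(F2)] $\Meas$ is compact and metrizable. If $\nu_n\in\Meas$ and $\{F_n\}$ is a F\o lner sequence, then all limit points of $\frac1{|F_n|}\sum_{g\in F_n}g\nu_n$ lie in $\Inv$ (\cite[Lemma 2.1]{K}, \cite[\S4]{DZ}).
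\end{enumerate}

Let $\bS$ be the set of measurable $f:\cE\to[-\infty,\infty)$ which are upper semi-continuous (u.s.c.) on fibers and have $(f^*)^+\in L^1(\PP)$. It contains $\bL$, and it is closed under sums, positive multiples and composition with elements of $G$.

\begin{lem}\label{usc}
Let $f\in\bS$.
\begin{enumerate}
\item $f$ is a decreasing limit of functions in $\bL$. Hence $\mu\mapsto\int f\,d\mu$ is u.s.c. on $\Meas$.
\item $\displaystyle\limsup_F\frac1{|F|}\int\Big(\sum_{g\in F}f\circ g\Big)^*d\PP\le\max_{\mu\in\Inv}\int f\,d\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $\Omega\times X$ put
$$f_k(\omega,x)=\sup_{y\in\cE_\omega}\,[\max\{f(\omega,y),-k\}-k\,d(x,y)].$$
This is measurable in $\omega$ by (F1) and Lipschitz in $x$, so it is jointly measurable. On $\cE$ we have $-k\le f_k\le(f^*)^+$, and $f_k$ decreases to $f$ by upper semi-continuity.

(2) Take a F\o lner sequence along which the upper limit is a limit. By (F1) there is a measurable $x_n(\omega)\in\cE_\omega$ at which $\sum_{g\in F_n}f\circ g$ attains its maximum on the fiber. Let $\nu_n$ be the image of $\PP$ under $\omega\mapsto(\omega,x_n(\omega))$, and let $\mu_n=\frac1{|F_n|}\sum_{g\in F_n}g\nu_n$. The left side equals $\lim_n\int f\,d\mu_n$. Now apply (F2) and (1).
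\end{proof}

\begin{lem}\label{minimax}
If $\cQ\subseteq\bS$ is non-empty and convex, then
$$\inf_{\phi\in\cQ}\ \max_{\mu\in\Inv}\int\phi\,d\mu=\max_{\mu\in\Inv}\ \inf_{\phi\in\cQ}\int\phi\,d\mu.$$
\end{lem}

\begin{proof}
Let $\cQ'$ be the convex set of functions in $\bL$ which dominate some member of $\cQ$. On $\cQ'\times\Inv$ the integral is real-valued, affine in each variable, and continuous in $\mu$, which ranges over a compact convex set. So the identity holds for $\cQ'$ by the minimax theorem \cite{Fan}. Passing from $\cQ'$ to $\cQ$ does not increase the left side, and by Lemma \ref{usc}(1) it does not change the right side. This proves $\le$, and $\ge$ is trivial.
\end{proof}

\part{The Local Variational Principle}

\section{Local fiber topological pressure}\label{s5}

In this section we define the local invariants and describe them in terms of weights on a cover.

A \emph{random open cover} is a finite or countable family $\cU=\{U_i:i\in I\}$ of measurable sets with union $\cE$ such that each $(U_i)_\omega$ is open in $\cE_\omega$. Let $N(\cU,\omega)$ be the least number of these fibers needed to cover $\cE_\omega$. It is finite, and it is measurable by (F1). We call $\cU$ \emph{integrable} if $\int\log N(\cU,\omega)\,d\PP<\infty$. Finite covers are integrable, and so are the covers in \cite[Theorem 11.3]{DZ}.

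For $f\in\bS$ put
$$P(\omega,f,\cU)=\inf_\alpha\sum_{A\in\alpha}\sup_{x\in A}e^{f(\omega,x)},$$
where $\alpha$ runs over the finite Borel partitions of $\cE_\omega$ finer than $\cU_\omega$. For $\mu\in\Meas$ with disintegration $d\mu=d\mu_\omega\,d\PP$ put
$$H_\mu(\cU|\cF_\cE)=\inf_\alpha H_\mu(\alpha|\cF_\cE)=\inf_\alpha\int H_{\mu_\omega}(\alpha_\omega)\,d\PP.$$
Here $\cF_\cE$ is the lift of $\cF$ to $\cE$, and $\alpha$ runs over the countable measurable partitions of $\cE$ finer than $\cU$. Merging atoms increases neither expression. So in both infima we may assume $\alpha=\{A_i\}$ with $A_i\subseteq U_i$. In particular, for finite covers these are the quantities of \cite{DZ}.

\begin{defn}
A \emph{weight} for $\cU$ is a family $q=(q_i)_{i\in I}$ of measurable functions $\Omega\to[0,1]$ with $\sum_iq_i\le1$. Its \emph{length function} is
$$\ell_q(\omega,x)=-\log\max\{q_i(\omega):(\omega,x)\in U_i\}.$$
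The weight is \emph{admissible} if $\ell_q^*$ is finite and integrable.
\end{defn}

The set $\{x:\ell_q(\omega,x)<t\}$ is the union of the open sets $(U_i)_\omega$ with $q_i(\omega)>e^{-t}$. Hence $\ell_q\in\bS$ for admissible $q$.

Let $\cU$ be integrable. Enumerate the finite subsets of $I$, and let $\bar q(\omega)$ be the uniform distribution on the first one of size $N(\cU,\omega)$ which indexes a cover of $\cE_\omega$. By (F1), $\bar q$ is a weight, and $\ell_{\bar q}(\omega,x)=\log N(\cU,\omega)$. For any weight $q$ and any $\epsilon\in(0,1)$,
\begin{equation}\label{mix}
q'=(1-\epsilon)q+\epsilon\bar q\ \text{ is admissible, and }\ \ell_{q'}\le\ell_q-\log(1-\epsilon).
\end{equation}

\begin{lem}\label{weights}
Let $\cU$ be integrable, $f\in\bS$ and $\mu\in\Meas$.
\begin{enumerate}
\item $H_\mu(\cU|\cF_\cE)=\inf\{\int\ell_q\,d\mu:q\text{ admissible}\}$.
\item $\log P(\omega,f,\cU)\le(f+\ell_q)^*(\omega)$ for every admissible $q$.
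\item $P(\omega,f,\cU)$ is measurable in $\omega$, and
$$H_\mu(\cU|\cF_\cE)+\int f\,d\mu\le\int\log P(\omega,f,\cU)\,d\PP.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $q$ be admissible, and enumerate $I$. Let $A_i\subseteq U_i$ be the set of points at which $i$ is the first index attaining the maximum in the definition of $\ell_q$. Then $\alpha=\{A_i\}$ is a measurable partition, and $\ell_q=-\log q_i$ on $A_i$. Each $\alpha_\omega$ is finite, because $q_i(\omega)\ge e^{-\ell_q^*(\omega)}$ when $(A_i)_\omega\ne\emptyset$. On $A_i$ we have $e^f\le q_i\,e^{(f+\ell_q)^*}$, and summing over $i$ gives (2).

By Gibbs' inequality,
$$H_{\mu_\omega}(\alpha_\omega)\le-\sum_i\mu_\omega((A_i)_\omega)\log q_i(\omega)=\int\ell_q\,d\mu_\omega.$$
This gives $\le$ in (1). Conversely, for any partition $\beta=\{B_i\}$ with $B_i\subseteq U_i$, the weight $q_i(\omega)=\mu_\omega((B_i)_\omega)$ satisfies $\int\ell_q\,d\mu\le H_\mu(\beta|\cF_\cE)$. With \eqref{mix} this gives $\ge$.

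For (3), let $q^1,q^2,\dots$ enumerate the weights $(1-\epsilon)v+\epsilon\bar q$, where $\epsilon\in(0,1)$ is rational and $v$ is a constant, finitely supported weight with rational entries. We claim that
\begin{equation}\label{count}
\log P(\omega,f,\cU)=\inf_k\,(f+\ell_{q^k})^*(\omega).
\end{equation}
Fix $\omega$ and $b>P(\omega,f,\cU)$. Choose a finite partition of $\cE_\omega$ into sets $B_i\subseteq(U_i)_\omega$ with $\sum_i\sup_{B_i}e^f<b$. For these indices choose rationals $v_i>b^{-1}\sup_{B_i}e^f$ with sum at most $1$. Then $(f+\ell_v)^*(\omega)\le\log b$. So \eqref{count} follows from \eqref{mix} and (2), and measurability follows from \eqref{count}.

Given $n$, let $q(\omega)=q^k(\omega)$ for the first $k\le n$ minimizing $(f+\ell_{q^k})^*(\omega)$. This weight is admissible, so by (1)
$$H_\mu(\cU|\cF_\cE)+\int f\,d\mu\le\int(f+\ell_q)\,d\mu\le\int\min_{k\le n}\,(f+\ell_{q^k})^*\,d\PP.$$
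Let $n\to\infty$ and use monotone convergence.
\end{proof}

Now let $\bD=\{d_F:F\in\cF_G\}\subseteq\bS$ be sub-additive and invariant, that is, $d_{E\cup F}\le d_E+d_F$ for disjoint $E,F$, and $d_{Fg}=d_F\circ g$. Let $\cU$ be integrable. The cover $\cU_F$ consists of the sets $U_w=\bigcap_{g\in F}g^{-1}U_{w(g)}$, $w\in I^F$. It is integrable because $N(\cU_F,\omega)\le\prod_{g\in F}N(\cU,g\omega)$.

Taking joins of partitions shows that $\{\log P(\cdot,d_F,\cU_F)\}$ is a sub-additive invariant family on $\Omega$. It is monotone if $\bD$ is, and its member for $F=\{e_G\}$ is at most
\begin{equation}\label{u}
u=\log N(\cU,\cdot)+(d_{\{e_G\}}^*)^+\in L^1(\PP).
\end{equation}
Likewise, for $\mu\in\Inv$ the function $F\mapsto H_\mu(\cU_F|\cF_\cE)$ is finite, monotone, sub-additive and invariant. We define
\begin{align*}
P_\cE(\bD,\cU,\bF)&=\Lambda\Big(F\mapsto\int\log P(\omega,d_F,\cU_F)\,d\PP\Big),\\
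h^{(r)}_\mu(\bF,\cU)&=\Lambda\big(F\mapsto H_\mu(\cU_F|\cF_\cE)\big),\\
\mu(\bD)&=\Lambda\Big(F\mapsto\int d_F\,d\mu\Big).
\end{align*}
By Corollary \ref{limit}, the second is a limit along every F\o lner sequence. The other two are limits if $\bD$ is monotone or the sequence is tiling. So they agree with the invariants of \cite[\S5 and \S10]{DZ}.

As there, $h^{(r)}_\mu(\bF)$ is the supremum of $\Lambda(F\mapsto H_\mu(\alpha_F|\cF_\cE))$ over the finite measurable partitions $\alpha$ of $\cE$, and
$$P_\cE(\bD,\bF)=\sup_{\mathcal V}P_\cE(\bD,(\Omega\times\mathcal V)_\cE,\bF).$$
Here $\mathcal V$ runs over the finite open covers of $X$, and $(\Omega\times\mathcal V)_\cE=\{(\Omega\times V)\cap\cE:V\in\mathcal V\}$.

\section{A variational principle for all covers and all families}\label{s6}

We state the main theorem and comment on it. The proof is given in \S\ref{s7}.

\begin{thm}\label{main}
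Let $\bD\subseteq\bS$ be a sub-additive invariant family and $\cU$ an integrable random open cover. Then $\mu\mapsto h^{(r)}_\mu(\bF,\cU)+\mu(\bD)$ is affine and u.s.c. on $\Inv$, and
\begin{equation}\label{local}
P_\cE(\bD,\cU,\bF)=\max_{\mu\in\Inv}\,[h^{(r)}_\mu(\bF,\cU)+\mu(\bD)].
\end{equation}
If $\PP$ is ergodic, the maximum is attained at an ergodic measure. Moreover,
\begin{equation}\label{global}
P_\cE(\bD,\bF)=\sup_{\cU\ \mathrm{integrable}}P_\cE(\bD,\cU,\bF)=\sup_{\substack{\mu\in\Inv\\ \mu(\bD)>-\infty}}[h^{(r)}_\mu(\bF)+\mu(\bD)],
\end{equation}
with the convention $\sup\emptyset=-\infty$.
\end{thm}

The first equality in \eqref{global} answers \cite[Question 5.10]{DZ}. The attainment of the maximum for countable covers answers \cite[Question 11.4]{DZ}.

\begin{rem}
Let $\mu$ attain the maximum. By Lemma \ref{weights}(3), the pressure is a limit along any F\o lner sequence with $\frac1{|F_n|}\int d_{F_n}d\mu\to\mu(\bD)$. For additive families, for instance, this is every F\o lner sequence.
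\end{rem}

\begin{exam}\label{compact}
Integrability of $\cU$ cannot be dropped. Let $G=\{g_1,g_2,\dots\}$ act by left multiplication on its one-point compactification $X=G\cup\{\infty\}$. The point mass at $\infty$ is the only invariant probability measure. Give $\cE=\Omega\times X$ the product action, with $\PP$ non-atomic, and choose $k:\Omega\to\mathbb N$ with $\int\log k\,d\PP=\infty$. Let $\cU_\omega$ consist of the sets $\{g_i\}$, $i\le k(\omega)$, and the complement of their union. Then $\int\log N(\cU_F,\omega)\,d\PP=\infty$ for every $F$, whereas $H_\mu(\cU_F|\cF_\cE)=0$ for the only $\mu\in\Inv$.
\end{exam}

Although the proof of Theorem \ref{main} does not use it, we record that the condition $(\spadesuit)$ of \cite{DZ} always holds. That condition asks for the following conclusion along some subsequence.

\begin{prop}\label{spade}
Let $\bD\subseteq\bS$ be sub-additive and invariant, $\{F_n\}$ a F\o lner sequence and $\nu_n\in\Meas$. If $\frac1{|F_n|}\sum_{g\in F_n}g\nu_n\to\mu$, then
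$$\limsup_{n\to\infty}\frac1{|F_n|}\int d_{F_n}\,d\nu_n\le\mu(\bD).$$
\end{prop}

\begin{proof}
Fix a random tiling $\tau$. Since $|F_n^\tau|/|F_n|\to1$, the measures $\mu_n'=\frac1{|F_n^\tau|}\sum_{c\in F_n^\tau}c\nu_n$ also converge to $\mu$. Applying \eqref{basic} to $E\mapsto\int d_E\,d\nu_n$ gives
$$\int d_{F_n}\,d\nu_n\le|F_n^\tau|\sum_jp_j\int d_{S_j}\,d\mu_n'+|F_n\setminus F_n^\tau|\int(d^*_{\{e_G\}})^+d\PP.$$
By Lemma \ref{usc}(1) the upper limit is at most $\sum_jp_j\int d_{S_j}\,d\mu$. Take the infimum over $\tau$ and use Proposition \ref{inf}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

Let $\cQ\subseteq\bS$ be the set of all functions
\begin{equation}\label{phi}
\phi=\sum_{j\in J}p_j\,(d_{S_j}+\ell_{q^j}),
\end{equation}
where $(S_j,p_j)_{j\in J}$ comes from a random tiling $\tau$ and each $q^j$ is an admissible weight for $\cU_{S_j}$. Since random tilings can be mixed, $\cQ$ is convex. Two lemmas relate $\cQ$ to the two sides of \eqref{local}.

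\begin{lem}\label{right}
$\inf_{\phi\in\cQ}\int\phi\,d\mu=h^{(r)}_\mu(\bF,\cU)+\mu(\bD)$ for every $\mu\in\Inv$.
\end{lem}

\begin{proof}
For fixed $\tau$, Lemma \ref{weights}(1) shows that the infimum over the weights is $\sum_jp_j[H_\mu(\cU_{S_j}|\cF_\cE)+\int d_{S_j}\,d\mu]$. Now apply Proposition \ref{inf}.
\end{proof}

\begin{lem}\label{left}
$P_\cE(\bD,\cU,\bF)\le\max_{\mu\in\Inv}\int\phi\,d\mu$ for every $\phi\in\cQ$.
\end{lem}

\begin{proof}
Write $\phi$ as in \eqref{phi}. Fix $F\in\cF_G$, and take $m,\lambda_r,T_r,R_r,\rho$ from Lemma \ref{cara}. For $w\in I^F$ and $(j,c)\in J\times F^\tau$ define $w[j,c]\in I^{S_j}$ by $w[j,c](s)=w(sc)$. For $r=1,\dots,m$ put
$$v^r_w(\omega)=\prod_{(j,c)\in T_r}q^j_{w[j,c]}(c\omega)\prod_{g\in R_r}\bar q_{w(g)}(g\omega).$$
The sets $S_jc$, $(j,c)\in T_r$, and the points of $R_r$ partition $F$. So the sum over $w$ factorizes, and $v^r$ is a weight for $\cU_F$.

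A point $z\in\cE$ lies in $U_w$ if and only if $cz\in U_{w[j,c]}$ for all $(j,c)\in T_r$ and $gz\in U_{w(g)}$ for all $g\in R_r$. So the maximum defining the length function factorizes too:
$$\ell_{v^r}=\sum_{(j,c)\in T_r}\ell_{q^j}\circ c+\sum_{g\in R_r}\ell_{\bar q}\circ g.$$
The weight $v=\frac1m\sum_rv^r$ satisfies $\ell_v\le\log m+\ell_{v^r}$ for every $r$, and in particular it is admissible. With $u$ as in \eqref{u}, sub-additivity of $\bD$ gives, for every $r$,
$$d_F+\ell_v\le\log m+\sum_{(j,c)\in T_r}(d_{S_j}+\ell_{q^j})\circ c+\sum_{g\in R_r}u\circ g.$$
The left side does not depend on $r$. Averaging with the coefficients $\lambda_r$, we obtain
$$d_F+\ell_v\le\log m+\sum_{c\in F^\tau}\phi\circ c+\sum_{g\in F}\rho(g)\,u\circ g.$$
Take suprema over fibers and integrate. By Lemma \ref{weights}(2),
\begin{align*}
\int\log P(\omega,d_F,\cU_F)\,d\PP\le{}&\int\Big(\sum_{c\in F^\tau}\phi\circ c\Big)^*d\PP\\
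&+\log(|J||F|+1)+|F\setminus F^\tau|\int u\,d\PP.
\end{align*}
Let $F$ run through any F\o lner sequence. As $G$ is infinite, $|F|\to\infty$, so the last two terms are $o(|F|)$. The sets $F^\tau$ form a F\o lner sequence with $|F^\tau|/|F|\to1$, and Lemma \ref{usc}(2) gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Phi(\mu)=h^{(r)}_\mu(\bF,\cU)+\mu(\bD)$. By Lemmas \ref{right} and \ref{usc}(1), $\Phi$ is concave and u.s.c. Lemmas \ref{left}, \ref{minimax} and \ref{right} give
$$P_\cE(\bD,\cU,\bF)\le\inf_{\phi\in\cQ}\max_\mu\int\phi\,d\mu=\max_\mu\inf_{\phi\in\cQ}\int\phi\,d\mu=\max_\mu\Phi(\mu).$$
The reverse inequality follows from Lemma \ref{weights}(3), applied to $d_F$ and $\cU_F$, and the additivity of $\Lambda$. This proves \eqref{local}.

Averaging two weights in Lemma \ref{weights}(1) shows that
$$H_{t\mu+(1-t)\mu'}(\cU_F|\cF_\cE)\le tH_\mu(\cU_F|\cF_\cE)+(1-t)H_{\mu'}(\cU_F|\cF_\cE)+\log2.$$
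Also $\mu\mapsto\mu(\bD)$ is affine, by Proposition \ref{inf}. So $\Phi$ is convex, hence affine. Its maximizers form a closed face of $\Inv$, which contains an extreme point $\mu$ by the Krein--Milman theorem. Suppose that $\PP$ is ergodic and that $A$ is invariant with $0<\mu(A)<1$. The marginals of $\mu(\cdot|A)$ and $\mu(\cdot|A^c)$ are invariant and absolutely continuous with respect to $\PP$, so both equal $\PP$. This contradicts extremality, so $\mu$ is ergodic.

It remains to prove \eqref{global}. By \cite[Theorem 4.6]{DZ},
$$h_\mu^{(r)}(\bF)=\sup_{\mathcal V}h^{(r)}_\mu(\bF,(\Omega\times\mathcal V)_\cE),$$
where $\mathcal V$ runs over the finite open covers of $X$. With \eqref{local} this shows that the outer terms of \eqref{global} are equal. For the middle term it now suffices to check that $h^{(r)}_\mu(\bF,\cU)\le h^{(r)}_\mu(\bF)$ for integrable $\cU$. Choose a countable partition $\alpha$ finer than $\cU$ with $H_\mu(\alpha|\cF_\cE)<\infty$, and form $\alpha^k$ by merging all but its first $k$ atoms. Then
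$$H_\mu(\cU_F|\cF_\cE)\le H_\mu((\alpha^k)_F|\cF_\cE)+|F|\,H_\mu(\alpha|\alpha^k\vee\cF_\cE),$$
and $H_\mu(\alpha|\alpha^k\vee\cF_\cE)=H_\mu(\alpha|\cF_\cE)-H_\mu(\alpha^k|\cF_\cE)\to0$ as $k\to\infty$.
\end{proof}

\section{The packing conditions on the F\o lner sequence}\label{s8}

In this section we fix a F\o lner sequence $\{F_n\}$ and ask when the principle holds along it, in the form
\begin{equation}\label{along}
\begin{split}
&\limsup_{n\to\infty}\frac1{|F_n|}\int\log P(\omega,d_{F_n},\cU_{F_n})\,d\PP\\
&\qquad=\max_{\mu\in\Inv}\Big[h^{(r)}_\mu(\bF,\cU)+\limsup_{n\to\infty}\frac1{|F_n|}\int d_{F_n}\,d\mu\Big],
\end{split}
\end{equation}
and when the upper limits are limits.

\begin{thm}\label{sharp}\
\begin{enumerate}
\item Equation \eqref{along} holds for all $\bF,\bD,\cU$ as in Theorem \ref{main} if and only if $\{F_n\}$ is packing. Otherwise it already fails with $\Omega$ a point, $\cU$ the trivial cover, and $\bD$ a family of continuous real functions.
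\item The sequence $f(F_n)/|F_n|$ converges for every invariant sub-additive $f$ if and only if $\{F_n\}$ is uniformly packing. In that case \eqref{along} holds with limits on both sides.
\end{enumerate}
\end{thm}

For $\cS\subseteq\cF_G$ let $m_\cS(F)$ be the largest size of a disjoint union of sets $Sc\subseteq F$ with $S\in\cS$ and $c\in G$. Then $-m_\cS$ is invariant and sub-additive. A function of this kind, with one shape, is used in \cite[Example 2.7]{DZ}.

\begin{lem}\label{dens}
If $\cS$ is finite, then $\limsup_Fm_\cS(F)/|F|\le\delta(\cS)$.
\end{lem}

\begin{proof}
Take a F\o lner sequence $\{E_n\}$ along which the upper limit is a limit. Translate an optimal packing of $E_n$ on the right by $g^{-1}$, with $g$ uniform in $E_n$. The result covers $e_G$ with probability $m_\cS(E_n)/|E_n|$. Any weak* limit point of the laws of the sets of centers is invariant, by the F\o lner property. It is therefore a random packing whose density is the upper limit.
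\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $\{F_n\}$ be packing, and let $f$ be invariant and sub-additive. Suppose $f(F_n)\le b|F_n|$ for all $n\ge N$. Take a random packing of density $t$ with shapes among these $F_n$, and complete it by singletons. Proposition \ref{inf} gives $\Lambda(f)\le tb+(1-t)f(\{e_G\})^+$, and we may let $t\to1$. Hence $\limsup_nf(F_n)/|F_n|=\Lambda(f)$, so \eqref{along} is the same as \eqref{local}.

Conversely, suppose that $\cS=\{F_n:n\ge N\}$ has $\delta(\cS)=t<1$. By Lemma \ref{dens}, for each $k\ge N$ there is $n_k\ge k$ with
$$m_{\{F_N,\dots,F_k\}}(F_{n_k})\le(t+1/k)|F_{n_k}|.$$
Call a pair $(n,c)$, with $n\ge N$ and $c\in G$, \emph{forbidden} if $F_nc\subseteq F_{n_k}$ for some $k$ with $N\le k<n$. For each $n$ only finitely many pairs are forbidden. Let $m'(F)$ be the largest size of a disjoint union of sets $F_nc\subseteq F$, $n\ge N$, with $(n,c)$ not forbidden. On the space $X=G\cup\{\infty\}$ of Example \ref{compact} define
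$$d_F(x)=-m'(Fx)\quad(x\in G),\qquad d_F(\infty)=-m_\cS(F).$$
This family is invariant and sub-additive. For fixed $F$ only finitely many pairs $(n,c)$ satisfy $F_nc\subseteq F$, since $|F_n|\to\infty$. For all but finitely many $x\in G$ none of the corresponding pairs $(n,cx)$ is forbidden, and then $d_F(x)=d_F(\infty)$. So $d_F$ is continuous.

Take $\Omega$ to be a point and $\cU=\{X\}$. The only invariant measure is the point mass at $\infty$, and $d_{F_n}(\infty)=-|F_n|$ for $n\ge N$. So the right side of \eqref{along} is $-1$. But every pair $(n,c)$ with $n>k$ and $F_nc\subseteq F_{n_k}$ is forbidden, so $d_{F_{n_k}}(e_G)\ge-(t+1/k)|F_{n_k}|$. The left side of \eqref{along} is therefore at least $-t>-1$.

(2) Sufficiency and the last assertion follow from Corollary \ref{limit} and Theorem \ref{main}. Conversely, if $\liminf_n\delta(F_n)=0$, pass to a subsequence with $\sum_n\delta(F_n)\le1/4$. By Lemma \ref{dens} we can choose from it, inductively, sets $E_1,E_1',E_2,E_2',\dots$ of strictly increasing size with $m_{\{E_1,\dots,E_k\}}(E_k')\le|E_k'|/2$. Let $f=-m_{\{E_1,E_2,\dots\}}$. Then $f(E_k)=-|E_k|$. On the other hand $f(E_k')\ge-|E_k'|/2$, because the sets $E_i$ with $i>k$ are larger than $E_k'$. So $f(F_n)/|F_n|$ diverges.
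\end{proof}

\begin{exam}
In $\Z$, the sets $F_n=\{0,\dots,4^n-1\}\cup\{k4^n:1\le k\le2^n\}$ form a F\o lner sequence. Since $F_n-F_n\supseteq\{1,\dots,8^n\}$, the centers of disjoint translates of $F_n$ are more than $8^n$ apart. Hence $\delta(F_n)\le2^{1-n}$ and $\delta(\{F_n:n\ge3\})\le1/2$. So \eqref{along} can fail even for $\Z$.
\end{exam}

We do not know whether every $G$ has a uniformly packing F\o lner sequence. Theorem \ref{main} does not depend on this.

\part{Applications and the Infimum Rule}

\section{The pressure of almost every fiber}\label{s9}

We now remove the average over $\Omega$ from the definition of the pressure.

\begin{thm}\label{quenched}
Let $\bD$ and $\cU$ be as in Theorem \ref{main}, and let $\{F_n\}$ be a tempered F\o lner sequence. Assume that $\bD$ is monotone or that $\{F_n\}$ is uniformly packing. Then
$$p(\omega)=\lim_{n\to\infty}\frac1{|F_n|}\log P(\omega,d_{F_n},\cU_{F_n})$$
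exists for $\PP$-almost every $\omega$, and
$$\int p\,d\PP=\max_{\mu\in\Inv}\,[h^{(r)}_\mu(\bF,\cU)+\mu(\bD)].$$
If $\PP$ is ergodic, then $p(\omega)$ equals this maximum for almost every $\omega$.
\end{thm}

\begin{proof}
Apply Theorem \ref{kingman} to the family $\{\log P(\cdot,d_F,\cU_F)\}$, and then use \eqref{local}.
\end{proof}

By Theorem \ref{sharp}(2), applied to families of constant functions, uniform packing is necessary for this to hold for all $\bD$.

For example, let $\pi:Y_1\to Y_2$ be a factor map between continuous $G$-actions on compact metric spaces, $\nu_2$ an invariant measure on $Y_2$, and $\mathcal V$ a finite open cover of $Y_1$. Take $\Omega=Y_2$, $\cE=\{(\pi y,y):y\in Y_1\}$ and $d_F=0$. Then along every tempered F\o lner sequence
$$\int\lim_{n\to\infty}\frac{\log N(\mathcal V_{F_n},\pi^{-1}y)}{|F_n|}\,d\nu_2(y)=\max_{\nu_1}h_{\nu_1}(G,\mathcal V|\pi),$$
where $\nu_1$ runs over the invariant lifts of $\nu_2$ and $h_{\nu_1}(G,\mathcal V|\pi)$ is the corresponding fiber entropy. This local form of the Ledrappier--Walters formula \cite{LW} was obtained in \cite[\S13.3]{DZ} for $G=\Z$.

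\section{The infimum rule for a topological dynamical system}\label{s10}

Here $\Omega$ is a point, and we write $h_{\mathrm{top}}(G,\cU)$ and $h_\mu(G,\cU)$ for the entropies of a finite open cover of $X$. By Proposition \ref{inf} both are infima over random tilings. The infimum rule would say that they are the infima over $S\in\cF_G$ of $\frac1{|S|}\log N(\cU_S)$ and $\frac1{|S|}H_\mu(\cU_S)$, respectively. Sets that do not tile were singled out as the source of difficulty in \cite[Example 2.7]{DZ} and \cite[\S6]{DFR}. We show that each of them gives a counterexample.

\begin{thm}\label{infimum}
For $S\in\cF_G$ the following are equivalent.
\begin{enumerate}
\item $S$ tiles $G$.
\item $h_{\mathrm{top}}(G,\cU)\le\frac1{|S|}\log N(\cU_S)$ for every continuous $G$-action on a compact metric space and every finite open cover $\cU$.
\item $h_\mu(G,\cU)\le\frac1{|S|}H_\mu(\cU_S)$ for every such action and cover, and every invariant measure $\mu$.
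\end{enumerate}
Some $S\in\cF_G$ does not tile $G$. Hence both infimum rules fail, and they do so for a clopen cover of $\{0,1\}^G$ with the uniform Bernoulli measure.
\end{thm}

\begin{proof}
If $S$ tiles $G$, then Proposition \ref{inf}, applied to a random tiling with the single shape $S$, gives (2) and (3).

Suppose that $S$ does not tile $G$. Let $b(F)$ be the least size of a set $C$ with $F\subseteq SC$. This function is invariant and sub-additive, and we claim that $\Lambda(b)>1/|S|$. Assume not. Take optimal sets $C_n$ for a F\o lner sequence $\{F_n\}$, and a weak* limit point of the laws of $C_ng^{-1}$, with $g$ uniform in $F_n$. This is an invariant random set $C$ with $e_G\in SC$ almost surely and $\Pr(e_G\in C)\le1/|S|$. The number of $c\in C$ with $e_G\in Sc$ is at least $1$ and has mean at most $1$, so it equals $1$ almost surely. By invariance the same holds at every point of $G$. Thus $S$ tiles $G$, a contradiction.

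Let $G$ act on $\{0,1\}^G$ by $(gx)(h)=x(hg)$, let $\mu$ be the uniform Bernoulli measure, and let $\cU$ consist of the sets
$$U_{s,a}=\{x:x(s^{-1})=a\},\qquad s\in S,\ a\in\{0,1\}.$$
Then $g^{-1}U_{s,a}=\{x:x(s^{-1}g)=a\}$. So $\cU_S$ contains the two sets
$$\bigcap_{g\in S}g^{-1}U_{g,a}=\{x:x(e_G)=a\},\qquad a\in\{0,1\},$$
and $N(\cU_S)\le2$. On the other hand, a member $\bigcap_{g\in F}g^{-1}U_{s_g,a_g}$ of $\cU_F$ prescribes $x$ on the set $C=\{s_g^{-1}g:g\in F\}$, and $F\subseteq SC$. So its measure is at most $2^{-b(F)}$, whence $H_\mu(\cU_F)\ge b(F)\log2$. Therefore
$$h_{\mathrm{top}}(G,\cU)\ge h_\mu(G,\cU)\ge\Lambda(b)\log2>\frac{\log2}{|S|}\ge\frac{\log N(\cU_S)}{|S|}\ge\frac{H_\mu(\cU_S)}{|S|},$$
and both (2) and (3) fail.

Finally, take $T\subseteq G$ with three elements and put $S=TT^{-1}\setminus\{e_G\}$. If $S$ tiles $G$, we may assume that $S$ itself is a tile. The tile containing $e_G$ is a different one, of the form $Ss^{-1}$ with $s=xy^{-1}$ and $T=\{x,y,z\}$. But it contains $zy^{-1}s^{-1}=zx^{-1}\in S$, a contradiction.
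\end{proof}

\end{document}
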